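# A sharp universal property of global spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brink and Lenz proved that global spectra form the free globally presentable global ∞-category on which all representation spheres act invertibly. We extend this to every family of compact Lie groups, determine exactly which sets of spheres suffice, and give a formula for the free object on arbitrary coefficients. The formula proves the Linskens–Nardin–Pol conjecture on $G$-global spectra for all compact Lie groups $G$. We also decide whether the unparametrized universal property announced by Gepner and Nikolaus holds, which Brink and Lenz left open. It does not: the only module that is stable in their sense is zero.

## 1. Introduction

"Category" means ∞-category. Subgroups are closed, homomorphisms are continuous, and representations are finite-dimensional and orthogonal.

Let $\mathrm{Glo}$ be the global orbit category, with one object $BG$ for each compact Lie group $G$. Let $\mathrm{Orb}\subset\mathrm{Glo}$ be the wide subcategory of injective homomorphisms. A *family* $\mathcal F$ is a nonempty class of compact Lie groups closed under isomorphisms and subgroups. An *$\mathcal F$-global category* is a functor $\mathrm{Glo}_{\mathcal F}^{op}\to\mathrm{CAT}$. We write $\mathbf{Sp}$ for the global category of genuine $G$-spectra and $\mathbf{Sp}_{gl}$ for the global category of $G$-global spectra.

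### 1.1 Known results

The strongest known universal property of global spectra is the following.

**Theorem (Brink–Lenz [BL, §§6.2, 7.5]).** *The global category $\mathbf{Sp}_{gl}$ is globally presentable and representation stable. For every representation stable, globally cocomplete $\mathcal D$, evaluation at the sphere spectrum is an equivalence*
$$\mathbf{Fun}^{\mathrm{Glo}\text{-cc}}(\mathbf{Sp}_{gl},\mathcal D)\simeq\mathcal D .$$
*The same holds for $\mathbf{Sp}$, with equivariant colimits in place of global ones.*

For finite groups this is due to Linskens [Lin], building on [CLL1, CLL2]. Three related questions were open.

* Linskens computes relative cocompletions as partially lax limits for *orbital* pairs, a hypothesis which fails for compact Lie groups. He expected an extension to the *clefts* of [CLL2], but did not prove it [Lin, §2].
* Linskens, Nardin and Pol [LNP] express global spectra as a partially lax limit of equivariant spectra. They conjecture the same for $G$-global spectra, for any Lie group $G$. The known cases were $G=1$ [LNP] and the theory in which all groups are finite [Lin].
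* Gepner and Nikolaus announced that global spectra form the free "stable" module over global spaces. Brink and Lenz report a gap in the argument. They suspect that the claim is false and leave it open [BL, last remark of §7.5].

### 1.2 New results

Let $S\subset T$ be a cleft, for example $\mathrm{Orb}_{\mathcal F}\subset\mathrm{Glo}_{\mathcal F}$, and let $\mathcal C$ be a $T$-category. For $X\in\mathrm{PSh}(T)$ put, following Linskens,
$$\mathrm{Glob}(\mathcal C)(X)=\operatorname*{laxlim}_{(T_{/X})^{op}}{}^{\dagger}\ \mathcal C .$$
This is the category of sections over $(T_{/X})^{op}$ of the cocartesian unstraightening of $\mathcal C$ that send maps in $S$ to cocartesian edges. So an object consists of objects $E_x\in\mathcal C(A)$ for all $x\colon A\to X$, together with coherent maps $f^*E_x\to E_{xf}$ that are invertible for $f\in S$. The inclusion of the cocartesian sections is a fully faithful $T$-functor $\iota\colon\mathcal C\to\mathrm{Glob}(\mathcal C)$.

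**Theorem A.** *Let $S\subset T$ be any cleft and let $\mathcal C$ be $S$-presentable. Then $\mathrm{Glob}(\mathcal C)$ is $T$-presentable and $\iota$ is $S$-cocontinuous. For every $T$-cocomplete $\mathcal D$, restriction along $\iota$ is an equivalence*
$$\mathbf{Fun}^{T\text{-cc}}(\mathrm{Glob}(\mathcal C),\mathcal D)\simeq\mathbf{Fun}^{S\text{-cc}}(\mathcal C,\mathcal D).$$

Now fix a family $\mathcal F$. For $G\in\mathcal F$, let $\mathbf{Sp}^{\mathcal F}_{gl}(BG)$ be the localization of $G$-global spectra at those maps $f$ for which $\phi^*f$ is a genuine $H$-equivalence for all $\phi\colon H\to G$ with $H\in\mathcal F$.

A *set of representations* $\mathcal R$ is a nonempty set of pairs $(K,V)$, where $K\in\mathcal F$ and $V\neq0$ is a $K$-representation. A pointed, equivariantly cocomplete $\mathcal F$-global category $\mathcal D$ is *$\mathcal R$-stable* if $S^{\alpha^*V}$ acts invertibly on $\mathcal D(BG)$ for all $(K,V)\in\mathcal R$ and all $\alpha\colon G\to K$ with $G\in\mathcal F$. Representation stability is the case where $\mathcal R$ contains all nonzero representations.

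**Definition.** A subgroup $H$ of $G\in\mathcal F$ is *$\mathcal R$-dense* if $V^{\alpha(H)}=V^{\alpha(G)}$ for all $(K,V)\in\mathcal R$ and all $\alpha\colon G\to K$.

**Theorem B.** *Let $\mathcal F$ be any family and $\mathcal R$ any set of representations.*

1. *There is an equivalence $\mathbf{Sp}_{gl}^{\mathcal F}\simeq\mathrm{Glob}(\mathbf{Sp}|_{\mathcal F})$. In particular, for every compact Lie group $G$,*
$$\mathrm{Sp}_{G\text{-}gl}\simeq\operatorname*{laxlim}_{(BH\to BG)\in(\mathrm{Glo}_{/BG})^{op}}{}^{\dagger}\ \mathrm{Sp}_H .$$
2. *Evaluation at the sphere spectrum, $\mathbf{Fun}^{\mathrm{Glo}_{\mathcal F}\text{-cc}}(\mathbf{Sp}^{\mathcal F}_{gl},\mathcal D)\to\mathcal D$, is an equivalence for every $\mathcal R$-stable, globally cocomplete $\mathcal D$ **if and only if** no group in $\mathcal F$ has a proper $\mathcal R$-dense subgroup.*
3. *Two sets of representations define the same notion of stability if and only if they have the same dense subgroups.*
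4. *Let $\mathcal C$ be equivariantly presentable, with equivariant $\mathcal R$-stabilization $\mathcal C[\mathcal R^{-1}]$. Then $\mathrm{Glob}(\mathcal C[\mathcal R^{-1}])$ is the universal $\mathcal R$-stable, globally cocomplete category receiving an equivariantly cocontinuous functor from $\mathcal C$.*

The Brink–Lenz theorem is the case of (2) with all groups and all representations. We use their theorem as an input in the proof of (1).

**Corollary.**

(a) *For the family of all compact Lie groups, the conditions in (2) hold if and only if, for every $n\ge2$, some $(K,V)\in\mathcal R$ restricts nontrivially along some homomorphism $SU(n)\to K$. In particular, groups $K$ of bounded dimension never suffice.*

(b) *Suppose $U(1)\in\mathcal F$. The single representation $(U(1),\mathbb C)$ satisfies the conditions in (2) if and only if every group in $\mathcal F$ is nilpotent.*

Let $\mathcal B=\mathrm{PSh}(\mathrm{Glo})$ be the category of global spaces. As recorded in [BL, §7.5], Gepner and Nikolaus call a $\mathcal B$-module $M$ in $\mathrm{Pr}^L$ *stable* if it is pointed and $-\otimes_{\mathcal B}M$ inverts $\Sigma^V\colon(\mathcal B_{/BG})_*\to(\mathcal B_{/BG})_*$ for all $G$ and $V$.

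**Theorem C.** *Let $M$ be a pointed $\mathcal B$-module in $\mathrm{Pr}^L$. If $-\otimes_{\mathcal B}M$ inverts $\Sigma^V$ for a single $G$-representation $V$ with $V^G\neq V$, then $M\simeq0$.*

Thus the free stable module in the sense of Gepner and Nikolaus is zero.

The Linskens–Nardin–Pol conjecture is also posed for non-compact Lie groups. We do not treat that case.

## 2. Background

Let $T$ be a small category. We extend $T$-categories by limits to $\mathrm{PSh}(T)$. A cleft $S\subset T$ is a wide subcategory satisfying certain axioms [BL, §3.4], one of which gives:

**(∗)** If $s\colon A\to B$ is in $S$ and $g\colon B'\to B$ is in $T$, then $s'\colon A\times_BB'\to B'$ is a colimit, in $\mathrm{PSh}(T)_{/B'}$, of maps $A_i\to B'$ in $S$.

We write $g'$ for the other projection. We use the following known facts.

**(P1)** [BL, §§1.2, 3.4]. A $T$-category is *$S$-cocomplete* if and only if all of the following hold:

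* its values are cocomplete and its restriction functors are cocontinuous;
* $s^*$ and $s'^*$ have left adjoints in the situation of (∗);
* the base change map $s'_!g'^*\to g^*s_!$ is invertible.

It is *$S$-presentable* if in addition its values are presentable. A $T$-functor is *$S$-cocontinuous* if and only if it is fiberwise cocontinuous and commutes with $s_!$ for all $s\in S$. When $S=T$, these properties hold for all maps in $\mathrm{PSh}(T)$.

**(P2)** [MW1, Theorem 7.1.1]. For a small $T$-category $\mathcal K$, the presheaf $T$-category $\mathcal P=\mathbf{PSh}_T(\mathcal K)$ is $T$-presentable. The Yoneda embedding $y\colon\mathcal K\to\mathcal P$ is the free $T$-cocompletion.

**(P3)** [BL, §§4.1, 5.1, 5.3]. Let $\mathbf S_*$ be the free pointed $S$-cocomplete $T$-category on an object $S^0$. Every pointed $S$-cocomplete $\mathcal D$ has a tensoring $\mathbf S_*\times\mathcal D\to\mathcal D$ that is $S$-cocontinuous in each variable. It is characterized by $S^0\otimes-\simeq\mathrm{id}$ together with $S$-cocontinuity in the first variable. Hence it is preserved by $S$-cocontinuous functors and is compatible with enlarging $S$.

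For a small full $T$-subcategory $\mathcal R\subset\mathbf S_*$, call $\mathcal D$ *$\mathcal R$-stable* if the objects of $\mathcal R$ act invertibly. The $\mathcal R$-stable categories are exactly the modules over an idempotent, $S$-presentably symmetric monoidal $T$-category $\mathcal A^{\mathcal R}_S$. This is both the free $\mathcal R$-stable category on one object and the initial $\mathcal R$-stable commutative algebra. We put $\mathcal C[\mathcal R^{-1}]=\mathcal A^{\mathcal R}_S\otimes\mathcal C$. It is $S$-presentable whenever $\mathcal C$ is.

**Families.** The factorization system of surjections and injections on $\mathrm{Glo}$ restricts to $\mathrm{Glo}_{\mathcal F}$. So $\mathrm{Orb}_{\mathcal F}\subset\mathrm{Glo}_{\mathcal F}$ is a cleft by [CLL2, Proposition 3.33]. "Equivariantly" refers to this cleft, and "globally" refers to $S=T$. For the former, $\mathbf S_*(BG)$ is the category of pointed $G$-spaces. A $G$-space $Z$ defines the presheaf $\phi\mapsto Z^{\mathrm{im}\,\phi}$ on $(\mathrm{Glo}_{\mathcal F})_{/BG}$ [BL, §§3.3–3.4].

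## 3. Proof of Theorem A

We exhibit $\mathrm{Glob}(\mathcal C)$ as a Bousfield localization of a presheaf $T$-category. This avoids constructing the left adjoints $f_!$ by hand. The only properties of $S$ that we use are (∗) and (P1).

Choose a regular cardinal $\kappa$ such that every $\mathcal C(A)$, $A\in T$, is $\kappa$-compactly generated and all restrictions preserve $\kappa$-compact objects. Let $\mathcal K\subset\mathcal C$ be the small $T$-subcategory of $\kappa$-compact objects. It is closed under $s_!$ for $s\in S$, because $s^*$ is cocontinuous. Put $\mathcal P=\mathbf{PSh}_T(\mathcal K)$.

We recall the standard description of $\mathcal P$. Let $\int_X\mathcal K\to T_{/X}$ be the cartesian unstraightening, whose objects are pairs $(x\colon A\to X,\ c\in\mathcal K(A))$. Then $\mathcal P(X)\simeq\mathrm{PSh}(\int_X\mathcal K)$ by [BDGNS, Theorem 7.8], and the Yoneda lemma reads
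$$P(x,c)\simeq\mathrm{Map}_{\mathcal P(A)}(yc,x^*P).$$

By [GHN, Proposition 7.3] and naturality of the Yoneda embedding [HHLN, §8], $\mathcal P(X)$ is also the category of all sections over $(T_{/X})^{op}$ of the cocartesian unstraightening of $A\mapsto\mathrm{PSh}(\mathcal K(A))$. This functor contains $\mathrm{Ind}_\kappa\circ\mathcal K\simeq\mathcal C$ as a full subfunctor. So sections $E$ of $\mathcal C$ embed fully faithfully into $\mathcal P(X)$ by
$$E(x,c)=\mathrm{Map}(c,E_x).$$
The image consists of those $P$ for which every $P(x,-)$ preserves $\kappa$-small limits. Under this embedding, $\iota|_{\mathcal K}$ is $y$.

For $B\in T$, let $\Sigma_B$ be the set of the following maps in $\mathcal P(B)$:

* **(a)** $\operatorname{colim}y(c_i)\to y(\operatorname{colim}c_i)$, for each $\kappa$-small diagram in $\mathcal K(B)$;
* **(b)** $s_!y(c)\to y(s_!c)$, for each $s\colon A\to B$ in $S$ and $c\in\mathcal K(A)$.

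**Lemma 3.1.** *The subcategory $\mathrm{Glob}(\mathcal C)(X)\subset\mathcal P(X)$ consists of the objects that are local for the maps $x_!\sigma$, where $x\colon B\to X$ and $\sigma\in\Sigma_B$.*

*Proof.* Locality for the maps of type (a) says that the object comes from a section $E$ of $\mathcal C$. Mapping a map of type (b) into $x^*E$ gives
$$\mathrm{Map}(c,s^*E_x)\simeq\mathrm{Map}(s_!c,E_x)\to\mathrm{Map}(c,E_{xs}),$$
which is composition with the structure map of $E$. It is invertible for all $c\in\mathcal K(A)$ exactly when $s^*E_x\to E_{xs}$ is invertible. ∎

So $\mathrm{Glob}(\mathcal C)(X)$ is presentable and its inclusion has a left adjoint $L_X$. The *local equivalences*, meaning the maps inverted by $L_X$, form the strongly saturated class generated by the maps $x_!\sigma$ [HTT, Proposition 5.5.4.15].

For $B\in T$, the object $\mathrm{id}_B$ is initial in $(T_{/B})^{op}$. Hence $\iota\colon\mathcal C(B)\to\mathrm{Glob}(\mathcal C)(B)$ has the right adjoint $E\mapsto E_{\mathrm{id}}$. The counit $\varepsilon\colon\iota E_{\mathrm{id}}\to E$ is given at $x$ by the structure map $x^*E_{\mathrm{id}}\to E_x$. In particular, $\varepsilon_x$ is invertible whenever $x\in S$.

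**Lemma 3.2.** *Let $B\in T$, and let $t\colon Z\to B$ be a colimit in $\mathrm{PSh}(T)_{/B}$ of maps $t_i\colon A_i\to B$ in $S$. Let $c\in\mathcal K(Z)$ and $d\in\mathcal K(B)$. Suppose that $\eta\colon c\to t^*d$ induces equivalences*
$$\mathrm{Map}_{\mathcal C(B)}(d,e)\simeq\mathrm{Map}_{\mathcal C(Z)}(c,t^*e)\qquad\text{for all }e\in\mathcal C(B).$$
*Then the map $t_!y(c)\to y(d)$ adjoint to $y(\eta)$ is a local equivalence.*

*Proof.* Let $E\in\mathrm{Glob}(\mathcal C)(B)$. We must show that $\mathrm{Map}(yd,E)\to\mathrm{Map}(t_!yc,E)$ is invertible.

By the Yoneda lemma, $\mathrm{Map}(yd,\varepsilon)=\mathrm{Map}(d,\varepsilon_{\mathrm{id}})$ is invertible. Since $\mathcal P(Z)\simeq\lim_i\mathcal P(A_i)$, we also have
$$\mathrm{Map}(t_!yc,\varepsilon)\simeq\lim_i\mathrm{Map}_{\mathcal P(A_i)}\bigl(y(c|_{A_i}),t_i^*\varepsilon\bigr).$$
The $i$-th term is $\mathrm{Map}(c|_{A_i},\varepsilon_{t_i})$, which is invertible because $t_i\in S$.

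We may therefore replace $E$ by $\iota e$, where $e=E_{\mathrm{id}}$. Since $\iota$ is a fully faithful $T$-functor extending $y$, the claim is now exactly the hypothesis on $\eta$. ∎

**Lemma 3.3.**

1. *A map in $\mathcal P(X)$ is a local equivalence if its restriction along every $A\to X$, $A\in T$, is one.*
2. *For every map $f$ in $\mathrm{PSh}(T)$, both $f_!$ and $f^*$ preserve local equivalences.*

*Proof.* Restriction preserves local objects. This gives the claim for $f_!$ by adjunction. It also gives (1), because mapping spaces in $\mathcal P(X)$ are limits of mapping spaces in the categories $\mathcal P(A)$.

The functor $f^*$ is cocontinuous, so it suffices to consider the generators $x_!\sigma$. Base change in $\mathcal P$ gives $f^*x_!\sigma\simeq x'_!f'^*\sigma$. By the claim for $x'_!$ and by (1), it suffices to treat $g^*\sigma$ for $g\colon B'\to B$ in $T$ and $\sigma\in\Sigma_B$.

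If $\sigma$ has type (a), then so does $g^*\sigma$. Suppose that $\sigma$ has type (b). Base change in $\mathcal P$ identifies $g^*\sigma$ with the map
$$s'_!\,y(g'^*c)\to y(g^*s_!c)$$
adjoint to the image under $y$ of $g'^*c\to g'^*s^*s_!c\simeq s'^*g^*s_!c$. By (∗) and base change in $\mathcal C$, Lemma 3.2 applies to it. ∎

*Proof of Theorem A.* The functors $f^*$ preserve local objects and local equivalences. So the $L_X$ commute with restriction, and they form a $T$-functor $L\colon\mathcal P\to\mathrm{Glob}(\mathcal C)$ left adjoint to the inclusion.

It follows that the restrictions of $\mathrm{Glob}(\mathcal C)$ are cocontinuous and have left adjoints $Lf_!$. Base change may be checked after precomposing with $L$, where it follows from base change in $\mathcal P$. Thus $\mathrm{Glob}(\mathcal C)$ is $T$-presentable.

The functor $\iota$ has the fiberwise right adjoints $E\mapsto E_{\mathrm{id}}$. By definition of $\mathrm{Glob}(\mathcal C)$, these commute with $s^*$ for $s\in S$. Passing to left adjoints shows that $\iota$ is $S$-cocontinuous.

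Now let $\mathcal D$ be $T$-cocomplete. The following categories are equivalent:

* $T$-cocontinuous functors $\mathrm{Glob}(\mathcal C)\to\mathcal D$;
* $T$-cocontinuous functors $\mathcal P\to\mathcal D$ that invert every $\Sigma_B$;
* $T$-functors $\mathcal K\to\mathcal D$ that preserve fiberwise $\kappa$-small colimits and commute with $s_!$ for $s\in S$;
* $S$-cocontinuous functors $\mathcal C\to\mathcal D$.

The first equivalence is precomposition with $L$, and the second is (P2). The third is the universal property of $\mathcal C(A)=\mathrm{Ind}_\kappa\mathcal K(A)$. Here we use that, for fiberwise cocontinuous $F$, the map $s_!F\to Fs_!$ is a transformation of cocontinuous functors, so its invertibility can be tested on $\mathcal K$.

Since $Ly\simeq\iota|_{\mathcal K}$, the composite equivalence is restriction along $\iota$. Replacing $\mathcal D$ by $\mathcal D(X\times-)$ gives the statement for parametrized functor categories. ∎

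## 4. Global spectra for an arbitrary family

**Proposition 4.1.** *If $\mathcal C$ is $S$-presentable and $\mathcal R$-stable, then $\mathrm{Glob}(\mathcal C)$ is $\mathcal R$-stable.*

*Proof.* The zero sections show that $\mathrm{Glob}(\mathcal C)$ is pointed. Let $R\in\mathcal R(A)$, and restrict everything to $T_{/A}$. This preserves (∗) and the conditions in (P1), and it commutes with $\mathrm{Glob}$. So Theorem A holds over $T_{/A}$.

Over $T_{/A}$, the functor $R\otimes-$ is a cocontinuous endofunctor of $\mathrm{Glob}(\mathcal C)$. By (P3) it extends the autoequivalence $R\otimes-$ of $\mathcal C$ along $\iota$. By Theorem A, the inverse of that autoequivalence extends to an inverse on $\mathrm{Glob}(\mathcal C)$. ∎

Theorem A, Proposition 4.1 and (P3) together prove **Theorem B(4)**.

**Proposition 4.2.** *Let $\mathcal C$ be an equivariantly presentable global category and let $\mathcal F$ be a family. Then $\mathcal C|_{\mathcal F}$ is equivariantly presentable, and restriction of sections*
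$$\mathrm{Glob}(\mathcal C)(X)\to\mathrm{Glob}(\mathcal C|_{\mathcal F})(X|_{\mathcal F})$$
*has a fully faithful right adjoint for every $X\in\mathrm{PSh}(\mathrm{Glo})$.*

*Proof.* Consider $Z=A\times_BB'$ as in (∗), with $B'\in\mathrm{Glo}_{\mathcal F}$. Since $\mathcal F$ is closed under subgroups, $Z$ is a colimit of objects of $\mathrm{Glo}_{\mathcal F}$. Hence
$$\mathcal C(Z)\simeq(\mathcal C|_{\mathcal F})(Z|_{\mathcal F}).\tag{4.1}$$
Together with (P1), this proves the first claim.

Let $\mathcal P_{\mathcal F}$ be the presheaf category on $\mathcal K|_{\mathcal F}$. The restriction $r\colon\mathcal P(X)\to\mathcal P_{\mathcal F}(X|_{\mathcal F})$ is restriction of presheaves to a full subcategory. So it has a fully faithful right adjoint. Since $r$ preserves local objects, it remains to show that $r$ preserves local equivalences, for then the adjunction restricts to local objects.

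The functor $r$ commutes with colimits, with $y$ and with $f^*$. It also commutes with $f_!$ for $f\colon X\to Y$. Indeed, $(f_!P)(z,c)$ is the colimit of the spaces $P(x,c)$ over the fiber of $X(A)\to Y(A)$ at $z$.

By Lemma 3.3 for $\mathrm{Glo}_{\mathcal F}$, it therefore suffices to consider $r(g^*\sigma)$, where $\sigma\in\Sigma_B$ and $g\colon B'\to B$ has $B'\in\mathrm{Glo}_{\mathcal F}$. Maps of type (a) remain of type (a). For type (b), Lemma 3.2 applies over $\mathrm{Glo}_{\mathcal F}$, by (4.1) and base change in $\mathcal C$. ∎

*Proof of Theorem B(1).* First take the family of all compact Lie groups. By Theorem A, Proposition 4.1 and the universal property of $\mathbf{Sp}$, the category $\mathrm{Glob}(\mathbf{Sp})$ is the free representation stable, globally cocomplete category on $\iota\mathbb S$. So the Brink–Lenz theorem gives an equivalence $\mathbf{Sp}_{gl}\simeq\mathrm{Glob}(\mathbf{Sp})$ preserving $\mathbb S$.

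Under this equivalence, $\iota$ is the unique equivariantly cocontinuous functor $\mathbf{Sp}\to\mathbf{Sp}_{gl}$ preserving $\mathbb S$. By [BL, §7.4], its fiberwise right adjoints are the localizations at the genuine equivariant equivalences. Hence $E_\phi$ is the underlying genuine $H$-spectrum of $\phi^*E$, for each $\phi\colon H\to G$.

Now let $\mathcal F$ be arbitrary and $G\in\mathcal F$. By Proposition 4.2, the functor $\mathbf{Sp}_{gl}(BG)\to\mathrm{Glob}(\mathbf{Sp}|_{\mathcal F})(BG)$ is a localization, naturally in $BG$. By the previous paragraph, it inverts exactly the maps used to define $\mathbf{Sp}^{\mathcal F}_{gl}(BG)$. ∎

**Proposition 4.3.** *The category $\mathbf{Sp}^{\mathcal F}_{gl}$ is the free representation stable, globally cocomplete $\mathcal F$-global category on $\mathbb S$.*

*Proof.* Let $\mathcal A$ be the algebra of (P3) for the cleft $\mathrm{Orb}_{\mathcal F}$ and all representation spheres. By Theorem A, Theorem B(1) and Proposition 4.1, it suffices to show that $\mathcal A\simeq\mathbf{Sp}|_{\mathcal F}$. We follow the argument of [BL, §6.2].

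Initiality gives a map of algebras $\mathcal A\to\mathbf{Sp}|_{\mathcal F}$. On the other hand, $\Sigma^\infty\colon\mathbf S_*\to\mathbf{Sp}|_{\mathcal F}$ is the initial map in $\mathrm{Fun}(\mathrm{Glo}_{\mathcal F}^{op},\mathrm{CAlg}(\mathrm{Pr}^L))$ that inverts representation spheres ([GM, Appendix C], [BL, §6.2]). This gives a map $F\colon\mathbf{Sp}|_{\mathcal F}\to\mathcal A$ under $\mathbf S_*$.

Both $\Sigma^\infty$ and $F\Sigma^\infty$ commute with induction, and suspension spectra generate under colimits and shifts. So $F$ commutes with induction. The two universal properties now show that the two maps are mutually inverse. ∎

## 5. Which spheres must be inverted

In this section $T=\mathrm{Glo}_{\mathcal F}$ and $S=\mathrm{Orb}_{\mathcal F}$.

**Theorem 5.1.** *For sets of representations $\mathcal R$ and $\mathcal R'$, the following are equivalent.*

* (i) *Every $\mathcal R$-dense subgroup is $\mathcal R'$-dense.*
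* (ii) *Every $\mathcal R$-stable, equivariantly cocomplete category is $\mathcal R'$-stable.*
* (iii) *Every $\mathcal R$-stable, globally presentable category is $\mathcal R'$-stable.*

For a single group, the analogous question of when two universes give the same stable category was studied by Lewis [Lew]. The idea of proving that a sphere is invertible by first proving that it is dualizable appears in work of Campion [Cam] and Cnossen [Cn].

The implication (ii)⇒(iii) is trivial.

### Proof of (i)⇒(ii)

Put $\mathcal A=\mathcal A^{\mathcal R}_S$. We use the same symbol for a pointed $G$-space and its image in $\mathcal A(BG)$. By (P3), it suffices to show that $S^W$ is $\otimes$-invertible in $\mathcal A(BG)$ whenever the $G$-representation $W$ is pulled back from $\mathcal R'$.

We induct on $(\dim G,|\pi_0G|)$. So we may assume that $S^W$ becomes invertible on restriction to every proper subgroup.

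Pulling back an element of $\mathcal R$ along a trivial homomorphism shows that $S^1$ is invertible, so $\mathcal A(BG)$ is stable. We may therefore replace $W$ by the orthogonal complement of $W^G$, and we may assume that this complement is nonzero. Write $D=\hom(-,\mathbb 1)$.

For a subgroup inclusion $i\colon H\to G$, the projection formula shows that $i^*$ preserves internal homs. It also gives
$$G/H_+\otimes C\simeq i_!i^*C,\qquad\hom(G/H_+,C)\simeq i_*i^*C .$$
Call $C$ *negligible* if $i^*C\simeq0$ for all proper subgroups. If $U$ is a representation with $U^G=0$, then its unit sphere $S(U)$ is built from cells with proper isotropy. Hence
$$S(U)_+\otimes C\simeq0\simeq\hom(S(U)_+,C)\qquad\text{for negligible }C.\tag{5.1}$$

*Step 1: there is a $G$-map $S(W)\to S(U)$, where $U^G=0$ and $S^U$ is invertible.*

Let $w\in S(W)$. Its stabilizer $G_w$ fixes $w$ and $G$ does not, so $G_w$ is not $\mathcal R'$-dense. By (i), it is not $\mathcal R$-dense. Choose $(K,V)\in\mathcal R$ and $\alpha\colon G\to K$ with $V^{\alpha(G_w)}\ne V^{\alpha(G)}$.

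Let $U_w$ be the complement of the $G$-fixed points in $\alpha^*V$. Then $S^{U_w}$ is invertible, and $U_w$ contains a nonzero $G_w$-fixed vector $u$. By the Tietze extension theorem and averaging, $gw\mapsto gu$ extends to a $G$-map $f_w\colon S(W)\to U_w$.

By compactness, finitely many of the $f_w$ have no common zero. Let $U$ be the sum of their targets. Normalizing the resulting map $S(W)\to U\setminus 0$ gives the required map.

*Step 2: $S^W$ is dualizable.*

Put $Y=S(W)_+$ and $Z=S(U)_+$. These are the fibers of $\mathbb 1\to S^W$ and $\mathbb 1\to S^U$. So $Z$ is dualizable, and by induction the restriction of $Y$ to each proper subgroup is dualizable.

Hence, for every $X$, the cofiber of $DY\otimes X\to\hom(Y,X)$ is negligible. The canonical map $D(Z\otimes Y)\otimes X\to\hom(Z\otimes Y,X)$ factors as
$$\hom(Z,DY)\otimes X\to\hom(Z,DY\otimes X)\to\hom(Z,\hom(Y,X)).$$
The first map is invertible because $Z$ is dualizable, and the second is invertible by (5.1). So $Z\otimes Y$ is dualizable.

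By Step 1, $S(W)$ is a retract of $S(U)\times S(W)$. Thus $Y$ is a retract of $Z\otimes Y$. It follows that $Y$ and $S^W$ are dualizable.

*Step 3: $S^W$ is invertible.*

Let $C$ be the cofiber of $\mathrm{ev}\colon S^W\otimes DS^W\to\mathbb 1$. It is dualizable, and it is negligible by induction. By (5.1), both $C\otimes Y$ and $C\otimes DY\simeq\hom(Y,C)$ vanish.

So $C\otimes-$ inverts the map $a\colon\mathbb 1\to S^W$ and its dual $Da$. Since $\mathrm{ev}\circ(a\otimes DS^W)\simeq Da$, it also inverts $\mathrm{ev}$. That is, $C\otimes C\simeq0$. Being dualizable, $C$ is a retract of $C\otimes DC\otimes C$, so $C\simeq0$. ∎

### Proof of (iii)⇒(i)

We construct test categories. Let $v\colon I\to T$ be a functor from a small category, and put
$$I_X=I\times_TT_{/X},\qquad\mathcal D_v(X)=\mathrm{Fun}(I_X^{op},\mathrm{Sp}).$$
By descent in $\mathrm{PSh}(I)$, the functor $\mathcal D_v$ sends colimits in $X$ to limits.

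For $f\colon X\to Y$, the left adjoint $f_!$ takes colimits over the fibers of the maps $X(vi)\to Y(vi)$. This formula gives base change, so $\mathcal D_v$ is globally presentable. It also shows that the pointwise smash product with pointed presheaves on $T_{/X}$ is globally cocontinuous in the first variable. By (P3), this smash product is the canonical tensoring.

Now let $H\le G$ be $\mathcal R$-dense, and let $v\colon[1]\to T$ be the arrow $BH\to BG$. Let $V$ be a representation of some $K\in\mathcal F$. Then $S^V$ acts on $\mathcal D_v(BK)$ by smashing with a diagram of spheres indexed by $I_{BK}^{op}$. On the non-invertible morphisms of $I_{BK}$, this diagram is given up to equivalence by the inclusions
$$S^{V^{\alpha(G)}}\to S^{V^{\alpha(H)}},\qquad\alpha\colon G\to K.\tag{5.2}$$

If all the maps (5.2) are equivalences, then the diagram of suspension spectra factors through $\mathrm{Pic}(\mathrm{Sp})$, so $S^V$ acts invertibly. Otherwise one of the maps (5.2) is null. The smash product with any other diagram then has a null structure map, so it is never the constant diagram $\mathbb S$.

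Thus $S^V$ acts invertibly on $\mathcal D_v(BK)$ if and only if $V^{\alpha(G)}=V^{\alpha(H)}$ for all $\alpha$. In particular, $\mathcal D_v$ is $\mathcal R$-stable. By (iii) it is $\mathcal R'$-stable, so $H$ is $\mathcal R'$-dense. ∎

### Proof of Theorem B(2) and B(3)

Part (3) is immediate from Theorem 5.1.

For (2), let $\mathcal R'$ consist of all nonzero representations. By the Peter–Weyl theorem applied to $L^2(G/H)$, no proper subgroup $H<G$ is $\mathcal R'$-dense.

Suppose that no proper subgroup is $\mathcal R$-dense. By Theorem 5.1, $\mathcal R$-stability is then the same as representation stability, and Proposition 4.3 gives the universal property.

Conversely, suppose that the universal property holds. Since $\mathbf{Sp}^{\mathcal F}_{gl}$ is $\mathcal R$-stable, it is equivalent to the free object $\mathcal A^{\mathcal R}_T$. So $\mathcal A^{\mathcal R}_T$ is representation stable, and hence so are all its modules. By Theorem 5.1, no proper subgroup is $\mathcal R$-dense. ∎

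### Proof of the Corollary

**(a)** If the condition fails for some $n$, then the trivial subgroup of $SU(n)$ is $\mathcal R$-dense.

Conversely, assume the condition, and let $H<G$ be proper. Choose a homomorphism $G\to SU(m)$ with $(\mathbb C^m)^H\ne(\mathbb C^m)^G$. It suffices to show that every nontrivial irreducible complex representation of $SU(2m)$ contains $\mathbb C^m$ or its dual on restriction to $SU(m)$.

Such a representation extends to $U(2m)$, with a non-constant highest weight $\lambda_1\ge\dots\ge\lambda_{2m}$. By Weyl's branching rule, a dominant weight $\mu$ occurs in its restriction to $U(m)$ if and only if $\lambda_i\ge\mu_i\ge\lambda_{i+m}$ for all $i$.

Put $c=\lambda_m$. If $\lambda_1>c$, then $(c+1,c,\dots,c)$ occurs, which gives $\mathbb C^m$. Otherwise $\lambda_{2m}<c$, and then $(c,\dots,c,c-1)$ occurs, which gives the dual.

The last assertion of (a) holds because a nontrivial homomorphism out of $SU(n)$ has finite kernel.

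**(b)** Here $H\le G$ is dense if and only if every character of $G$ that is trivial on $H$ is trivial.

Let $G$ be nilpotent with center $Z$, and let $H$ be dense. Then $HZ/Z$ is dense in $G/Z$. By induction on the nilpotency class, $HZ=G$. Hence $[G,G]=[H,H]\subset H$. So $G/H$ is a compact abelian group without nontrivial characters, and $H=G$.

Conversely, suppose that there are no proper dense subgroups. Let $G\in\mathcal F$ have maximal torus $\mathbb T$. We have $G=N_G(\mathbb T)G^0$, and the conjugates of $\mathbb T$ cover $G^0$. So $N_G(\mathbb T)$ is dense. Hence $\mathbb T$ is normal and $G^0=\mathbb T$.

In a finite subgroup of $G$, every maximal subgroup is the kernel of a character, and so is normal. Therefore all finite subgroups of $G$ are nilpotent.

The extension class of $G$ in $H^2(\pi_0G;\mathbb T)$ is torsion, so $G=F\mathbb T$ for some finite subgroup $F$. Choose a prime $p\nmid|F|$. Each finite group $F\cdot\mathbb T[p^k]$ is nilpotent, so $F$ centralizes $\mathbb T[p^k]$. The union of the subgroups $\mathbb T[p^k]$ is topologically dense in $\mathbb T$, so $\mathbb T$ is central. Since $G/\mathbb T$ is a quotient of $F$, the group $G$ is nilpotent. ∎

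## 6. The Gepner–Nikolaus problem

Now let $T=\mathrm{Glo}$ and $\mathcal B=\mathrm{PSh}(T)$. The proof below also works for any family that is closed under finite products.

*Proof of Theorem C.* Put $\mathcal X=\mathcal B_{/BG}=\mathrm{PSh}(T_{/BG})$. Let $p^*\colon\mathcal B\to\mathcal X$ and $e^*\colon\mathcal X\to\mathcal B$ be pullback along $p\colon BG\to1$ and $e\colon1\to BG$. Then $e^*p^*\simeq\mathrm{id}$. We construct a map of $\mathcal B$-algebras from $\mathcal X$ to the arrow category $\mathrm{Ar}(\mathcal B)$ which sends $S^V$ to a null arrow.

*Step 1: the algebra map.* Let $j\colon Q\to T_{/BG}$ be the inclusion of the full subcategory on the surjections $H\to G$. For two such surjections,
$$BH\times_{BG}BH'\simeq B(H\times_GH')$$
by [Rez, §6.2] or [BL, §3.3], and $H\times_GH'\to G$ is again surjective. So $Q$ has finite products and $j$ preserves them.

Hence the left Kan extension $j_!$ preserves the terminal object and products of representables. Products of presheaves preserve colimits in each variable, so $j_!$ preserves all finite products. Therefore
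$$\Theta=j_!j^*\colon\mathcal X\to\mathcal X$$
preserves colimits and finite products.

Let $\varepsilon\colon\Theta\to\mathrm{id}$ be the counit. It is invertible on each $p^*BK=B(K\times G)$, because this object lies in $Q$. By cocontinuity it is invertible on $p^*Y$ for every $Y\in\mathcal B$. Define
$$\Psi\colon\mathcal X\to\mathrm{Ar}(\mathcal B),\qquad\Psi(X)=\bigl(e^*\varepsilon\colon e^*\Theta X\to e^*X\bigr).$$
This functor preserves colimits and finite products, and $\Psi p^*$ is the functor $Y\mapsto\mathrm{id}_Y$. So $\Psi$ is a map of commutative $\mathcal B$-algebras in $\mathrm{Pr}^L$. So is the induced functor on pointed objects, which we also call $\Psi$.

*Step 2: the image of $S^V$.* For a surjection $\phi\colon H\to G$ we have $(S^V)^{\mathrm{im}\,\phi}=S^{V^G}$. So $j^*$, and hence $\Theta$, inverts the inclusion $S^{V^G}\to S^V$. Moreover $S^{V^G}$ lies in the image of $p^*$.

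By naturality of $\varepsilon$, the arrow $\Psi(S^V)$ is therefore the inclusion of constant pointed presheaves
$$n\colon S^{V^G}\to S^V .$$
This map is null, because $V^G\ne V$.

*Step 3: base change.* By hypothesis, $S^V$ acts invertibly on the $\mathcal X_*$-module $\mathcal X_*\otimes_{\mathcal B}M$. Hence $\Psi(S^V)$ acts invertibly on its base change
$$\mathrm{Ar}(\mathcal B)_*\otimes_{\mathcal X_*}(\mathcal X_*\otimes_{\mathcal B}M)\simeq\mathrm{Ar}(\mathcal B)_*\otimes_{\mathcal B}M\simeq\mathrm{Ar}(\mathrm{Spc}_*)\otimes M\simeq\mathrm{Ar}(M).$$
The last equivalence uses that $M$ is pointed.

On $\mathrm{Ar}(M)$, the object $\Psi(S^V)$ acts by $f\mapsto n\otimes f$, and $n\otimes f$ is always null. This functor is essentially surjective, so every arrow of $M$ is null. In particular every identity map is null, and $M\simeq0$. ∎

Martini and Wolf embed $\mathrm{Mod}_{\mathcal B}(\mathrm{Pr}^L)$ fully faithfully into globally presentable categories, by sending $M$ to $\mathcal B_{/-}\otimes_{\mathcal B}M$ [MW2, Theorem B]. Brink and Lenz observe that $M$ is stable in the sense of Gepner and Nikolaus exactly when its image is representation stable. They ask whether $\mathbf{Sp}_{gl}$ lies in the essential image [BL, §7.5]. Theorem C answers this.

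**Corollary 6.1.** *No nonzero representation stable, globally presentable category lies in the essential image of the Martini–Wolf embedding. In particular, $\mathbf{Sp}_{gl}$ does not.*
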